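# Regulating a Monopolist with Random Audits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator who does not know a monopolist's marginal cost can pay to audit the firm's report and can levy a bounded fine. When audits are accurate, incentive constraints bind between distant types, and the first-order approach of Baron and Besanko (1984) breaks down. We solve the problem with conclusive audits for every continuous cost distribution with full support. The optimal price is a *secant virtual cost*, in which a finite difference of the quantile function replaces the inverse hazard rate. The solution is in closed form unless audits are cheap and fines are small at the same time. In that case the same construction applies, with a shadow price that solves an explicit convex program. We bound the loss from additive audit errors, give conditions under which proportional errors cause no loss, and derive the optimal procurement auction with audits.

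**Keywords:** monopoly regulation, auditing, costly verification, non-local incentive constraints

**JEL Classification Codes:** D82, L51, D44

## 1 Introduction

Regulators rarely have to take a cost report on trust. Utility commissions inspect accounts and order refunds, and procurement agencies check the data on which contract prices rest. But audits are expensive, and the law caps the sanctions that can follow. How should prices, rents and audits be combined?

Baron and Besanko (1984) posed this problem by adding costly audits and a bounded fine to the model of Baron and Myerson (1982). Working with local incentive constraints, they found that high cost reports are audited and that, in a leading case, the price is independent of the audit policy. The local approach requires audits to be inaccurate. If an audit reveals the truth, any positive audit probability deters all sufficiently small lies. The envelope formula then disappears, and one must determine which large lies matter. The textbook treatment avoids this difficulty by assuming two types (Laffont and Martimort, 2002, Section 3.6). To our knowledge, the problem with a continuum of types has remained unsolved.

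Our first result solves it in closed form (Proposition 1). Let $F$ be the cost distribution, $K$ the cost of an audit, $N$ the maximal fine, and $w$ the welfare loss per dollar of rent. Unless $K$ and $N$ are both small, the type tempted to report $c$ is

$$m(c)=F^{-1}\big(\rho F(c)\big),\qquad \rho=\frac{K}{K+wN},$$

whatever the demand curve. Up to ironing, the optimal price is

$$c+\frac KN\big(c-m(c)\big).$$

Among the types that produce, exactly the fraction $\rho$ earn a rent. Under standard regularity conditions, every producing type except the lowest is audited with positive probability, and its price rises with the cost of auditing.

When audits are cheap and fines are small, some reports are audited for sure. Proposition 2 covers this case, and so completes the solution for all $K,N>0$. We then return to noisy audits (Proposition 3). With smooth primitives and small proportional errors, the closed form remains exactly optimal. Additive errors of size $\sigma$ cost at most $O(\sigma)$, whereas the first-order approach wrongly predicts that welfare approaches the first best. Finally, the secant virtual cost yields the optimal auction among competing suppliers (Proposition 4).

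**Related Literature.** Armstrong and Sappington (2007) survey regulation with audits. One line of work considers informative signals under limited liability (Gary-Bobo and Spiegel, 2006). Ball and Kattwinkel (2025) derive a virtual value for free, probabilistic verification using the local approach, and Ball and Pekkarinen (2026) study costly audits when the slope of the penalty is bounded. Another line follows Townsend (1979), in which the agent hides a surplus and there is no output to distort (Border and Sobel, 1987; Kattwinkel and Preusser, 2025). Ben-Porath, Dekel and Lipman (2014) study verification without transfers.

Three papers with non-local constraints are closest to ours. Ahmadzadeh and Waizmann (2024) study procurement with inspection before production, and find that low-cost types produce efficiently. Severinov and Tam (2019) study screening with a fixed cost of lying. They introduce the map from each type to the type it targets, solve for it jointly with the allocation, and compute it in special cases. Balseiro, Besbes and Castro (2024) dualize approximate incentive constraints along a guessed path and obtain the order of the revenue gain. We also dualize along a path. Our contribution is to show that a linear audit cost determines the path explicitly, and that the resulting bound is attained for every monotone output schedule.

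Reading multipliers as flows between types is standard (e.g., Cai, Devanur and Weinberg, 2016), and our ironing is that of Myerson (1981). Certifying optimality by a cumulative multiplier follows Amador and Bagwell (2013). Wei and Zou (2025) use that device for a type-by-type policy constraint in the Baron–Myerson model, as we do for the bound on audit probabilities.

## 2 Environment

A firm produces $q\in[0,\bar q]$ at cost $cq$. Its type $c\in[0,1]$ is private and has a continuous, strictly increasing distribution function $F$ with $F(0)=0$. Inverse demand $P$ is continuous and strictly decreasing, with $P(0)=\bar v$ and $P(\bar q)=0$. Write $V(q)=\int_0^qP$ and $S(p)=\max_q\{V(q)-pq\}$. The maximizer $X(p)$ is demand at price $p\ge0$. All functions are Borel, and "almost everywhere" (a.e.) refers to $F$.

An audit costs the regulator $K>0$ and permits a fine of at most $N>0$. Except in Section 3.3, an audit reveals $c$.

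**Timing.** By the revelation principle, we consider direct mechanisms.

1. The regulator commits to an output $q(x)$, a total payment $t(x)$, an audit probability $a(x)$ and a fine $\pi(x,c)\in[0,N]$.
2. The firm learns $c$, and either leaves with payoff zero or reports $x$.
3. The firm produces $q(x)$ and receives $t(x)$.
4. With probability $a(x)$ it is audited and pays $\pi(x,c)$.

**Regulator's Objective.** The regulator maximizes consumer surplus, net of payments and audit costs, plus $\alpha\in[0,1)$ times profit. Let $U(c)$ be the profit of a truthful firm, and put $w=1-\alpha$, $\lambda=K/N$ and $s=Na$. Welfare is

$$W=\int_0^1\big[V(q(c))-cq(c)-wU(c)-\lambda s(c)\big]\,dF(c).$$

### 2.1 Preliminary analysis

The expected fine of a type who falsely reports $x$ exceeds that of a truthful type $x$ by at most $s(x)$. Fining every detected lie $N$, and no truthful report, attains this bound. The regulator therefore chooses $M=(q,U,s)$ to maximize $W$ subject to

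$$U(c)\ge U(x)+(x-c)q(x)-s(x)\quad\text{for all }c,x, \tag{IC}$$

and to $U\ge0$ and $0\le s\le N$. Such a triple is *feasible*, and $W^*$ is the value of the problem. A bounded triple that satisfies all of these constraints except possibly $s\le N$ is a *relaxed mechanism*.

**Example.** Suppose the regulator buys one unit from all types below $z$. She can offer a fixed price $b\le z$ with no audit, and reimburse any claim $x\in(b,z]$ subject to an audit with probability $(x-b)/N$. Rents and audits cost

$$w\int_0^b(b-c)\,dF+\lambda\int_b^z(c-b)\,dF,$$

which is minimized at $F(b)=\rho F(z)$. Lemma 1 shows that this contract, applied unit by unit, is the cheapest way to obtain any monotone output schedule.

To handle the constraint $s\le N$ later, we let the price of $s$ vary with the report.

**Definition 1 (Secant Virtual Cost).** A *shadow price* is a bounded function $\ell:[0,1]\to[\lambda,\infty)$. Let $\Lambda(x)=\int_0^x\ell\,dF$. The *mimic* $m(x)$ of report $x$ and the *secant virtual cost* $\psi(x)$ are defined by

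$$wF(m(x))+\Lambda(m(x))=\Lambda(x),\qquad \psi(x)=x+\ell(x)\big(x-m(x)\big). \tag{1}$$

The map $m$ is continuous and strictly increasing, with $m(0)=0$ and $m(x)<x$ for $x>0$.

For a nonincreasing $q$, let $z(r)=\sup\{c:q(c)>r\}$, with $\sup\emptyset=0$, be the highest type that supplies unit $r$. Put $b(r)=m(z(r))$ and

$$U(c)=\int_0^{\bar q}\big(b(r)-c\big)^+dr,\qquad s(c)=\int_0^{q(c)}\big(c-b(r)\big)^+dr. \tag{2}$$

**Lemma 1 (Cost of Incentives).** *Fix a shadow price. Every relaxed mechanism satisfies*

$$\int(wU+\ell s)\,dF\ \ge\ \int(\psi-c)\,q\,dF. \tag{3}$$

*Equality holds if and only if (IC) binds for type $m(x)$ and report $x$ at almost every $x$, and $U=0$ a.e. on $[m(1),1]$. If $q$ is nonincreasing, (2) defines a relaxed mechanism that attains equality.*

With audits, (IC) no longer forces output to be monotone. The regulator nevertheless chooses it to be.

**Lemma 2 (Monotone Output).** *Let $\mu=\max\{\bar v,1\}\,\bar q/N$. For every relaxed mechanism $M$ there is a feasible $\hat M$ with nonincreasing output and*

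$$W(\hat M)\ge W(M)-\mu\int(s-N)^+dF.$$

*If $M$ is feasible and $W(\hat M)=W(M)$, the two outputs agree a.e.*

All proofs are in the Appendix.

Let $\Psi(u)=\int_0^u\psi(F^{-1}(v))\,dv$, and let $\bar\Psi$ be its greatest convex minorant. The ironed virtual cost $\bar\psi(c)\ge0$ is the right derivative of $\bar\Psi$ at $F(c)$, or the left derivative if $c=1$. Our candidate mechanism is

$$M_\ell=(q_\ell,U_\ell,s_\ell),\qquad q_\ell=X(\bar\psi),\quad U_\ell\text{ and }s_\ell\text{ given by (2)}.$$

### 2.2 Discussion

Lotteries do not help, because $V$ is concave and the rest of the problem is linear. Rewards for verified honesty are already included, since the regulator can raise $t$ and fine a truthful firm. Only the range $N$ of audit-contingent payments matters. If an audit is conclusive with probability $p$ and uninformative otherwise, replace $N$ by $pN$.

The main characterization needs no density. We use the following assumption only where stated.

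**Assumption 1.** $F$ has a continuous positive density $f$ on $[0,1]$, the ratio $F/f$ is nondecreasing, and $P$ is continuously differentiable with $P'<0$.

## 3 Optimal Regulation

### 3.1 Random audits as the optimal regulation

With the constant shadow price $\ell\equiv\lambda$, equation (1) gives

$$m(c)=F^{-1}(\rho F(c)),\qquad \psi(c)=c+\lambda\big(c-m(c)\big),\qquad \rho=\frac{K}{K+wN}. \tag{4}$$

**Proposition 1.** *The mechanism $M_\lambda$ is optimal if and only if*

$$s_\lambda(c)\le N\quad\text{for all }c. \tag{C}$$

*In that case it is the unique optimum up to null sets, and $W^*=\int S(\bar\psi)\,dF$. Condition (C) holds if $N\ge\bar q$. It also holds if $F$ has a density bounded below by $\underline f$ and $(K+wN)\underline f\ge w\bar q$.*

Condition (C) says only that the prescribed audit probabilities are at most one.

**Corollary 1.** *Suppose (C) holds, and let $\bar c=\sup\{c:q_\lambda(c)>0\}$.*

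*(i) Type $c$ earns a positive rent if and only if $F(c)<\rho F(\bar c)$.*

*(ii) Under Assumption 1, $\bar\psi=\psi$, and every type $c>0$ that produces is audited with positive probability. For $c>0$, $\psi(c)$ is strictly increasing in $K/N$. It tends to $c$ as $K/N\to0$, and to the Baron–Myerson price $c+wF(c)/f(c)$ as $K/N\to\infty$.*

**Economic Interpretation.** The firm is paid $\max\{b(r),c\}$ for unit $r$. Each unit is thus bought through a choice between a fixed price and cost reimbursement, a menu of the kind studied by Rogerson (2003). The audit probability is the total claim in excess of the fixed prices, divided by $N$.

Suppose the regulator obtains one more unit from type $c$. This makes the report $c$ more attractive to type $m(c)$, by $c-m(c)$. Extra audits offset the temptation at a cost of $\lambda$ per dollar, which explains the markup in (4). The location of the mimic balances the two ways of deterring a lie. A dollar of rent for all types below $m(c)$ costs $wF(m(c))$. A dollar of expected fine on all reports between $m(c)$ and $c$ costs $\lambda[F(c)-F(m(c))]$. Equation (4) makes these equal.

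**Relation to Alternative Regulatory Environments.** Without audits, local constraints bind and the markup is proportional to the derivative of the quantile function. Here the mimic is a discrete distance away, so the derivative becomes a difference. Wherever $s_\lambda(x)>0$, all types near $x$ strictly prefer the truth to reporting $x$.

The conclusions also differ from those of Baron and Besanko (1984), which concern cases where the local approach applies. Under Corollary 1(ii), auditing is not confined to high reports, however costly it is. Prices depend on the audit technology at every producing type except the lowest.

**Linear Demand.** Let $P(q)=1-q$, let $F$ be uniform, and put $\kappa=1+w\rho$. Under (C), output is $(1-\kappa c)^+$ and $W^*=1/(6\kappa)$. For $w=1$, condition (C) holds whenever $N\ge1/4$ or $K\ge1/16$ (Appendix E).

For example, take $w=K=N=1$. Audits lower the price from $2c$ to $3c/2$ and raise welfare from $1/12$ to $1/9$. No report is audited with probability above $1/18$.

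### 3.2 Certain audits as part of the optimal regulation

If (C) fails, deterrence is scarce at some reports and its shadow price exceeds $\lambda$. Call $\ell$ *consistent* if $s_\ell\le N$ everywhere, with equality a.e. on $\{\ell>\lambda\}$. Writing $\bar\psi_\ell$ for the ironed virtual cost under $\ell$, define

$$J(\ell)=\int S(\bar\psi_\ell)\,dF+N\int(\ell-\lambda)\,dF.$$

**Proposition 2.** *Let $K,N>0$ be arbitrary.*

*(i) If $\ell$ is consistent, then $M_\ell$ is the unique optimum up to null sets, and $W^*=J(\ell)$.*

*(ii) $J$ is convex and attains its minimum over $\{\ell:\lambda\le\ell\le\lambda+\mu+1\}$. Every minimizer is consistent.*

The optimum therefore always exists and always takes the unit-by-unit form (2). If (C) fails, a consistent $\ell$ must exceed $\lambda$ on a set of positive measure, and reports in that set are audited for sure.

### 3.3 Noisy audits

Now suppose, as in Baron and Besanko (1984), that an audit produces a signal $\xi$ whose law depends on $c$. The fine is $\pi(x,\xi)\in[0,N]$. Let $M^*=(q^*,U^*,s^*)$ be the optimum with conclusive audits, and let $W^{FB}=\int S(c)\,dF$ be first-best welfare.

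The *first-order relaxation* replaces incentive compatibility by the envelope condition

$$U'(c)=-q(c)-a(c)\,\frac{\partial}{\partial c'}\,\mathbb E\big[\pi(c,\xi)\mid c'\big]\Big|_{c'=c}.$$

**Proposition 3.** *No signal yields welfare above $W^*$, and $W^*<W^{FB}$. Moreover:*

*(i) Let $\xi=c(1+\sigma\varepsilon)$, where $\varepsilon$ has a density on $[-1,1]$ bounded below by $\gamma>0$. Under Assumption 1 and (C), for all sufficiently small $\sigma>0$ the regulator can implement the output, rents and audit probabilities of $M^*$. These are therefore exactly optimal.*

*(ii) Let $\xi=c+\sigma\varepsilon$, where $\varepsilon$ has a positive log-concave density on $\mathbb R$, scaled to have maximum one. The supremum $W_\sigma$ of welfare satisfies*

$$W^*-C\sigma\le W_\sigma\le W^*,\qquad C=\bar q\,(K+W^*)/N.$$

*If $P'\le-\beta<0$, any mechanism with welfare at least $W_\sigma-\delta$ has $\int(q-q^*)^2dF\le2(C\sigma+\delta)/\beta$.*

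*(iii) In the setting of (ii), for $\sigma\le N/\bar q$ the first-order relaxation has value at least $W^{FB}-\lambda\bar q\sigma$. Hence, for all small $\sigma$, none of its solutions is incentive compatible.*

Both constructions fine the firm when the audited cost falls below a threshold that depends on the report. The errors allowed in (i) need not be tiny. In the numerical example above, $M^*$ remains optimal under uniform errors of up to $\pm1/9$ of true cost.

### 3.4 Competing firms

Let there be $n$ firms with independent costs $c_i\sim F_i$, audit costs $K_i$ and maximal fines $N_i\ge\bar q$. Audits are conclusive, and a firm can be fined only if it is audited. The regulator chooses an output vector in a nonempty compact set $\mathcal Q\subset[0,\bar q]^n$, and her gross benefit $B$ is continuous. Let $\bar\psi_i$ be the ironed version of (4) for firm $i$.

**Proposition 4.** *Among all possibly random mechanisms that are Bayesian incentive compatible and interim individually rational, maximal welfare is*

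$$\mathbb E\max_{q\in\mathcal Q}\Big\{B(q)-\sum_i\bar\psi_i(c_i)\,q_i\Big\}.$$

*It is attained by a mechanism that is dominant-strategy incentive compatible and ex post individually rational.*

Consider one indivisible contract worth $v>0$, and symmetric firms with continuous, strictly increasing $\psi$. The lowest bid $c$ wins if it is at most the reserve $\max\{x:\psi(x)\le v\}$. Let $z$ be the smaller of the reserve and the second-lowest bid. The winner is paid $\max\{c,m(z)\}$ and is audited with probability $(c-m(z))^+/N$. The optimal mechanism is thus a second-price auction with a discounted price, in which the winner may instead claim its cost and risk an audit.

## 4 Conclusion

Accurate audits remove the envelope formula, but they leave a virtual cost. The cost of obtaining a monotone output schedule is linear in that schedule, with coefficients determined by the cost distribution and the price of deterrence. This gives the optimal regulation for all audit costs and fines, and the optimal procurement auction when fines are large.

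For general noisy signals we have obtained bounds, not an exact solution. That problem remains open, as does a closed form for the shadow price when (C) fails.

## Appendix A: Proof of Lemmas 1 and 2

**Proof of Lemma 1.** For $c\le m(1)$, the set $\{x:m(x)\le c\}$ has $d\Lambda$-measure $\Lambda(m^{-1}(c))=wF(c)+\Lambda(c)$. Hence

$$m\text{ carries the measure }\ell\,dF\text{ to the restriction of }(w+\ell)\,dF\text{ to }[0,m(1)]. \tag{5}$$

Let $\Delta(x)=U(m(x))-U(x)-(x-m(x))q(x)+s(x)\ge0$ be the slack in (IC). Integrating against $\ell\,dF$ and using (5),

$$\int(wU+\ell s)\,dF-\int(\psi-c)q\,dF=\int\Delta\,\ell\,dF+\int_{m(1)}^1U\,(w+\ell)\,dF.$$

This proves (3) and the condition for equality.

Now let $q$ be nonincreasing, and define $U$ and $s$ by (2). Both are nonnegative and bounded. Since $z(r)\ge x$ for $r<q(x)$ and $z(r)\le x$ for $r\ge q(x)$,

$$b(r)\ge m(x)\ \text{ for }r<q(x),\qquad b(r)\le m(x)\le x\ \text{ for }r\ge q(x). \tag{6}$$

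Thus $U(x)=\int_0^{q(x)}(b(r)-x)^+dr$, and

$$U(x)+(x-c)q(x)-s(x)=\int_0^{q(x)}(b(r)-c)\,dr\le U(c).$$

This is (IC). By (6) it binds at $c=m(x)$. Finally, $U=0$ on $[m(1),1]$ because $b\le m(1)$. ∎

**Proof of Lemma 2.** Given $M$, define

$$\hat U(c)=\max\Big\{0,\ \sup_x\big[U(x)+(x-c)q(x)-s(x)\big]\Big\}. \tag{7}$$

Then $0\le\hat U\le U$, and $\hat U$ is convex, nonincreasing and $\bar q$-Lipschitz. For $x\in[0,1]$ and $p\in[0,\bar q]$, let

$$D(x,p)=\hat U(x)+xp-\min_{c\in[0,1]}\big[\hat U(c)+cp\big]\ \ge0.$$

This function is continuous, and convex in $p$. By (7) and $\hat U\le U$, we have $D(x,q(x))\le s(x)$. Choose $y(x)\in[0,\bar q]$ such that $-y(x)$ is a subgradient of $\hat U$ at $x$. Then $D(x,y(x))=0$, so $I(x)=\{p:D(x,p)\le N\}$ is a compact interval containing $y(x)$.

Let $\hat q(x)$ be the unique maximizer over $I(x)$ of the strictly concave function

$$\phi(x,p)=V(p)-xp-\lambda D(x,p),$$

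and put $\hat s(x)=D(x,\hat q(x))$. By the definition of $D$, the triple $\hat M=(\hat q,\hat U,\hat s)$ satisfies (IC), and $0\le\hat s\le N$.

*Monotonicity.* Suppose $x<x'$ and $p=\hat q(x)<p'=\hat q(x')$. We first show that $p'\in I(x)$. If $p'\le y(x)$, then $p'$ lies between two points of $I(x)$. Otherwise,

$$D(x',p')-D(x,p')\ge(x'-x)\big(p'-y(x)\big)\ge0,$$

so $D(x,p')\le N$.

Similarly, $p\in I(x')$. If $p\ge y(x')$, then $p$ lies between two points of $I(x')$. Otherwise, $D(x,p)-D(x',p)\ge(x'-x)(y(x')-p)\ge0$.

The two outputs can therefore be exchanged. But

$$\phi(x,p')+\phi(x',p)-\phi(x,p)-\phi(x',p')=(1+\lambda)(x'-x)(p'-p)>0,$$

contradicting their optimality. So $\hat q$ is nonincreasing. In particular, $\hat M$ is Borel and feasible.

*Welfare.* Let $d=D(x,q(x))$. If $d\le N$, put $p=q(x)$. Otherwise put $p=y(x)+(N/d)(q(x)-y(x))$. In both cases convexity gives $D(x,p)\le\min\{N,s(x)\}$, and $|p-q(x)|\le\bar q\,(s(x)-N)^+/N$. The function $V(p)-xp$ is $\max\{\bar v,1\}$-Lipschitz in $p$, so

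$$\phi(x,\hat q(x))\ge\phi(x,p)\ge V(q(x))-xq(x)-\lambda s(x)-\mu\,(s(x)-N)^+.$$

Integrating and using $\hat U\le U$ gives the claimed inequality. If $M$ is feasible, then $p=q(x)$. Equality of welfare then forces $q(x)$ to be the maximizer $\hat q(x)$ a.e. ∎

## Appendix B: Proof of Propositions 1 and 2

We first record the ironing step. For nonincreasing $q$, integrating unit by unit gives

$$\int\psi q\,dF=\int_0^{\bar q}\Psi(F(z(r)))\,dr\ \ge\ \int_0^{\bar q}\bar\Psi(F(z(r)))\,dr=\int\bar\psi q\,dF. \tag{8}$$

Equality holds if $q$ is a function of $\bar\psi$. Indeed, $\{\Psi>\bar\Psi\}$ is a union of open intervals on which $\bar\Psi$ is affine. Such a $q$ is constant on the corresponding intervals of types, so $z(r)$ lies in none of them.

Define the Lagrangian

$$L(M,\ell)=W(M)+\int(\ell-\lambda)(N-s)\,dF.$$

If $M$ is feasible, then $W(M)\le L(M,\ell)$.

**Lemma B.1.** *Every relaxed mechanism with nonincreasing output satisfies $L(M,\ell)\le J(\ell)$. Equality holds for $M_\ell$, and it implies $q=q_\ell$ a.e.*

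**Proof.** By (3), (8) and the definition of $S$,

$$L(M,\ell)-N\int(\ell-\lambda)\,dF\le\int\big[V(q)-\psi q\big]dF\le\int\big[V(q)-\bar\psi q\big]dF\le\int S(\bar\psi)\,dF.$$

All three steps are equalities for $M_\ell$. The last is an equality only if $q=X(\bar\psi)$ a.e. ∎

**Proof of Proposition 2(i).** If $\ell$ is consistent, then $M_\ell$ is feasible and $W(M_\ell)=L(M_\ell,\ell)=J(\ell)$. For any feasible $M$, Lemmas 2 and B.1 give

$$W(M)\le W(\hat M)\le L(\hat M,\ell)\le J(\ell).$$

So $M_\ell$ is optimal.

Let $M$ be any optimum. The displayed inequalities are then equalities, so $q=\hat q=q_\ell$ a.e. Consequently (3) holds with equality for $M$, since otherwise $W(M)\le L(M,\ell)<J(\ell)$.

Define $\hat U$ by (7). By Lemma 1, for almost every $x$ we have $\hat U(m(x))=U(m(x))$, and $-q_\ell(x)$ is a subgradient of $\hat U$ at $m(x)$. It is also a subgradient of $U_\ell$ there. By (5), these points $m(x)$ have full $F$-measure in $[0,m(1)]$, so they are dense in it.

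Two Lipschitz convex functions that share subgradients on a dense subset of an interval differ by a constant on that interval. Both $\hat U$ and $U_\ell$ vanish on $[m(1),1]$, so $\hat U=U_\ell$. Hence $U=U_\ell$ a.e., and the binding constraints give $s=s_\ell$ a.e. ∎

**Proof of Proposition 2(ii).** By Lemma B.1, $J(\ell)$ is the maximum of $L(M,\ell)$ over relaxed mechanisms with nonincreasing output. Each $L(M,\cdot)$ is affine and weakly continuous on $L^2(F)$. So $J$ is convex and weakly lower semicontinuous. The set $\mathcal L=\{\ell:\lambda\le\ell\le\lambda+\mu+1\}$ is weakly compact, so $J$ attains its minimum on $\mathcal L$.

Let $\ell_0$ be a minimizer and fix $\ell\in\mathcal L$. For $\epsilon\in[0,1]$, put $\ell_\epsilon=\ell_0+\epsilon(\ell-\ell_0)$, and index the objects built from $\ell_\epsilon$ by $\epsilon$. Then

$$J(\ell_0)\le J(\ell_\epsilon)=L(M_\epsilon,\ell_0)+\epsilon\int(\ell-\ell_0)(N-s_\epsilon)\,dF.$$

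Since $L(M_\epsilon,\ell_0)\le J(\ell_0)$, the last integral is nonnegative for $\epsilon>0$.

As $\epsilon\downarrow0$, the functions $\Lambda_\epsilon$, $m_\epsilon$, $\psi_\epsilon$ and $\bar\Psi_\epsilon$ converge uniformly. Derivatives of convex functions converge wherever the limit is differentiable, so $q_\epsilon\to q_0$ outside a countable set. Therefore

$$\int_0^{\bar q}|z_\epsilon-z_0|\,dr=\int_0^1|q_\epsilon-q_0|\,dc\to0.$$

By (2), $s_\epsilon\to s_0$ a.e. and boundedly. We conclude that

$$\int(\ell-\ell_0)(N-s_0)\,dF\ge0\quad\text{for all }\ell\in\mathcal L.$$

Thus $\ell_0=\lambda$ a.e. on $\{s_0<N\}$, and $\ell_0=\lambda+\mu+1$ a.e. on $\{s_0>N\}$.

Let $E=\int(s_0-N)^+dF$. Then $J(\ell_0)=L(M_0,\ell_0)=W(M_0)-(\mu+1)E$. Lemma 2 gives a feasible $\hat M$ with nonincreasing output and $W(\hat M)\ge J(\ell_0)+E$. But $W(\hat M)\le L(\hat M,\ell_0)\le J(\ell_0)$, so $E=0$.

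Finally, $q_0$, and hence $s_0$, is right-continuous on $[0,1)$ and left-continuous at $1$. Since $F$ has full support, $s_0\le N$ everywhere. So $\ell_0$ is consistent. ∎

**Proof of Proposition 1.** Condition (C) is necessary for feasibility. If it holds, $\ell\equiv\lambda$ is consistent and Proposition 2(i) applies. By (6), $s_\lambda(c)\le\bar q\,(c-m(c))$. The two sufficient conditions follow from $c-m(c)\le1$ and from

$$c-m(c)\le\frac{1-\rho}{\underline f}=\frac{wN}{(K+wN)\underline f}.\qquad∎$$

**Proof of Corollary 1.** The function $b$ is nonincreasing and tends to $m(\bar c)$ as $r\downarrow0$. By (2), $U_\lambda(c)>0$ if and only if $c<m(\bar c)$. This proves (i).

For (ii), let $h=(F/f)\circ F^{-1}$ and $u=F(c)$. Substituting $v=\lambda u/(\lambda+\omega)$ gives

$$\psi(c)-c=\lambda\int_{\rho u}^u\frac{h(v)}{v}\,dv=\int_0^w\frac{\lambda}{\lambda+\omega}\,h\Big(\frac{\lambda u}{\lambda+\omega}\Big)\,d\omega.$$

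The function $h$ is continuous and nondecreasing, and positive on $(0,1]$. So $\psi(c)-c$ is nondecreasing in $c$, and no ironing is needed. For $c>0$ it is strictly increasing in $\lambda$, with limits $0$ and $wh(u)$.

It follows that

$$z(r)=\max\{c\in[0,1]:\psi(c)\le P(r)\}, \tag{9}$$

which is continuous in $r$. If $c>0$ and $q_\lambda(c)>0$, then $b(q_\lambda(c))=m(c)<c$. Hence $s_\lambda(c)>0$ by (2). ∎

## Appendix C: Proof of Proposition 3

With any signal, incentive compatibility reads

$$U(c)\ge U(x)+(x-c)q(x)-a(x)\big(\mathbb E[\pi(x,\xi)\mid c]-\mathbb E[\pi(x,\xi)\mid x]\big). \tag{10}$$

This implies (IC) with $s=Na$, so welfare is at most $W^*$. If $W^*=W^{FB}$, then $q^*(c)=X(c)$ and $U^*=s^*=0$ a.e. Two such types $c<x<\bar v$ would violate (IC). Hence $W^*<W^{FB}$.

Let $y(x)$ be the Lebesgue measure of $\{r:b(r)>x\}$, and put $k(x)=q^*(x)-y(x)$. By (6), $0\le k(x)\le q^*(x)$. By (2), $-y(x)$ is a subgradient of $U^*$ at $x$. Together with (IC), this bounds the gain from lying:

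$$U^*(x)+(x-c)q^*(x)-U^*(c)\le\min\{s^*(x),\ k(x)(x-c)\}\quad\text{for all }c,x. \tag{11}$$

In both constructions below, $t(x)$ compensates a truthful firm for its expected fine.

*Part (i).* Audit with probability $s^*(x)/N$, and fine $N$ if $\xi<(1-\sigma)x$. No type $c\ge x$ is fined. A type $c\in(0,x)$ is fined when $\varepsilon<-1+(1-\sigma)(x-c)/(\sigma c)$, and type $0<x$ is always fined. So each $c<x$ is fined after an audit with probability at least

$$\min\Big\{1,\ \frac{\gamma(1-\sigma)(x-c)}{\sigma x}\Big\}.$$

By (11), condition (10) holds provided that

$$x\,k(x)\le\frac{\gamma(1-\sigma)}{\sigma}\,s^*(x)\quad\text{for all }x. \tag{12}$$

It remains to bound $xk(x)$ by a constant multiple of $s^*(x)$. Under Assumption 1, $m$ is bi-Lipschitz, $q^*$ is Lipschitz, and $x-m(x)\ge\eta x$ for some $\eta>0$. Since $\psi(c)-c$ is nondecreasing, (9) shows that $b$ is Lipschitz, say with constant $C_1$.

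For $x<m(1)$ we have $k(x)=q^*(x)-q^*(m^{-1}(x))$. For $x\ge m(1)$ we have $k(x)\le\bar q$. Hence $k(x)\le C_2x$ for some constant $C_2$.

Let $\zeta=\min\{1,\eta/(2C_1C_2)\}$, and suppose $k(x)>0$. Then $b(q^*(x))=m(x)$. For $r\in[q^*(x)-\zeta k(x),\,q^*(x)]$ we therefore have $x-b(r)\ge\eta x/2$. By (2), $s^*(x)\ge\zeta\eta\,xk(x)/2$. So (12) holds for all small $\sigma$.

*Part (ii).* Let $g$ and $G$ be the density and distribution function of $\varepsilon$, and let $e_0$ be a mode, so that $g(e_0)=1$. Fix $x$, write $k=k(x)$, and put $A=s^*(x)+\sigma k$. We construct a test that deters all lies when a failure costs $A$. If $k=0$, no fine is needed, by (11).

If $k>0$, the set $\{g\ge\sigma k/A\}$ is an interval $[e_-,e_+]$ containing $e_0$, and $g(e_\pm)=\sigma k/A$. A log-concave density has log-concave $G$ and $1-G$ (Bagnoli and Bergstrom, 2005). Thus $G/g$ is nondecreasing and $(1-G)/g$ is nonincreasing, which gives

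$$G(e_-)+1-G(e_+)\le\frac{\sigma k}{A}\,\big[G(e_0)+1-G(e_0)\big]=\frac{\sigma k}{A}. \tag{13}$$

Let the firm fail if $\xi<x+\sigma e_-$. The expected penalty of type $c$ exceeds that of type $x$ by

$$H(c)=A\big[G\big(e_-+(x-c)/\sigma\big)-G(e_-)\big].$$

There are three cases.

- If $c\ge x$, then $H(c)\ge k(x-c)$, because $g\le\sigma k/A$ to the left of $e_-$.
- If $0<x-c\le\sigma(e_+-e_-)$, then $H(c)\ge k(x-c)$, because $g\ge\sigma k/A$ on $[e_-,e_+]$.
- If $x-c>\sigma(e_+-e_-)$, then $H(c)\ge A-\sigma k=s^*(x)$ by (13).

In each case $H(c)$ is at least the bound in (11).

Let $\theta=N/(N+\sigma\bar q)$. Use output $\theta q^*$ and rent $\theta U^*$. Audit with probability $\theta A/N\le1$, and fine $N$ on failure. Gains from lying and expected penalties both scale by $\theta$, so (10) holds. Since $V(\theta q)\ge\theta V(q)$ and $W^*\ge0$, welfare is at least

$$\theta\,(W^*-\lambda\sigma\bar q)\ge W^*-C\sigma.$$

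For the claim about output, note that the feasible set of Section 2.1 is convex, and that $V$ is $\beta$-strongly concave. For feasible $M$ and $\epsilon\in(0,1)$,

$$W^*\ge W\big(\epsilon M+(1-\epsilon)M^*\big)\ge\epsilon W(M)+(1-\epsilon)W^*+\frac{\beta}{2}\,\epsilon(1-\epsilon)\int(q-q^*)^2dF.$$

Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ gives $W^*-W(M)\ge\frac\beta2\int(q-q^*)^2dF$. Every mechanism with noisy audits induces a feasible $M$ with the same welfare, so the claim follows.

*Part (iii).* Fine $N$ if $\xi<x+\sigma e_0$. The envelope condition becomes $U'=-q+Na/\sigma$. It is satisfied by $q(c)=X(c)$, $U\equiv0$ and $a=\sigma q/N\le1$. These choices yield at least $W^{FB}-\lambda\bar q\sigma$, which exceeds $W^*$ for small $\sigma$. ∎

## Appendix D: Proof of Proposition 4

*Upper bound.* Fix a firm and drop its index. Let $Q$, $U$ and $s/N$ be its interim output, profit and audit probability. By independence, $(Q,U,s)$ satisfies (IC).

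Let $Q^\downarrow$ be the nonincreasing function with the same distribution as $Q$ under $F$. We use two facts about rearrangements. First, there is an $F$-preserving map $R$ with $Q=Q^\downarrow\circ R$ a.e. (Ryff, 1970, applied to quantiles). Second, $\int xQ\,dF\ge\int xQ^\downarrow dF$, by the Hardy–Littlewood inequality.

Integrate (IC) for type $m(R(x))$ and report $x$ against $\lambda\,dF(x)$. As in Lemma 1, (5) gives

$$\int(wU+\lambda s)\,dF\ge\lambda\int\big(x-m(R(x))\big)Q(x)\,dF.$$

Therefore, using (8) for the last inequality,

$$\int(xQ+wU+\lambda s)\,dF\ \ge\ (1+\lambda)\int xQ\,dF-\lambda\int mQ^\downarrow dF\ \ge\ \int\psi Q^\downarrow dF\ \ge\ \int\bar\psi(R(x))\,Q(x)\,dF.$$

Summing over firms, welfare is at most $\mathbb E\big[B(q)-\sum_i\bar\psi_i(R_i(c_i))\,q_i\big]$. The vector $(R_i(c_i))_i$ has the same law as $(c_i)_i$, so this is at most the stated value.

*Attainment.* At each profile, choose the lexicographically largest maximizer of $B(q)-\sum_i\bar\psi_i(c_i)q_i$. By revealed preference, for fixed $c_{-i}$ the output $q_i$ is a nonincreasing function of $\bar\psi_i(c_i)$.

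Define $U_i$ and $s_i$ by (2), separately for each $c_{-i}$. Then $s_i\le\bar q\le N_i$. By Lemma 1, truthful reporting is a dominant strategy and $U_i\ge0$. Both (3) and (8) hold with equality for each $c_{-i}$, so welfare equals the upper bound. ∎

## Appendix E: Closed-form solutions to the linear-uniform case

Let $P(q)=1-q$, $F(c)=c$, $\kappa=1+w\rho$ and $u=\kappa c$. Then $\psi(c)=u$ and $b(r)=\rho(1-r)/\kappa$. For $u\le1$, equation (2) gives $q_\lambda=1-u$ and

$$U_\lambda=\frac{[(\rho-u)^+]^2}{2\rho\kappa},\qquad s_\lambda=\begin{cases}\dfrac{(1-\rho)^2u^2}{2\rho\kappa},&u\le\rho,\\[2ex]\dfrac{(1-u)\,[(2-\rho)u-\rho]}{2\kappa},&\rho\le u\le1.\end{cases}$$

The maximum of $s_\lambda$ is at $u=1/(2-\rho)$. So (C) is equivalent to

$$N\ge\frac{(1-\rho)^2}{2\kappa(2-\rho)}.$$

For $w=1$, the right-hand side is at most $(1-\rho)^2/4\le\min\{1/4,\ N/(16K)\}$. This gives the conditions in Section 3.1.

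Finally, $k=1-u-(1-u/\rho)^+$ for $u\le1$. Hence $ck/s_\lambda$ equals $2/(1-\rho)$ for $0<u\le\rho$, and is smaller for $\rho<u<1$. With uniform errors, $\gamma=1/2$, and (12) holds whenever $\sigma\le(1-\rho)/(5-\rho)$.
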